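\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\oqg}{\mathcal O_q(G_{mn})}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantisation forces total positivity}
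\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=e^{i\hbar}$, with $0<\hbar<\pi$ and $4\pi/\hbar\notin\Z$. We study Hilbert space representations of the quantum grassmannian $\oqg$ in which the quantum Pl\"ucker coordinates are essentially self-adjoint and their quasi-commutation relations hold in Weyl form. No assumption is made on signs. We prove that, when $(m-2)(n-m-2)\geq6$, every such representation over the generic stratum is a sum of sign twists of totally positive ones. Up to these twists, the irreducible ones correspond to the symplectic leaves of the cone over the totally positive grassmannian. The conclusion fails for grassmannians of finite cluster type, and it fails for all grassmannians at certain roots of unity. We also prove that positivity is forced for a large class of quantum cluster algebras, including those of the simply laced simple groups of rank at least four.
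\end{abstract}

\section{Introduction}

The quantum grassmannian $\oqg$ is the complex algebra generated by the maximal quantum minors $[I]$ of an $m\times n$ quantum matrix. Launois, Lenagan and Nolan \cite{LLN} showed that, for $q$ not a root of unity, the quantum Pl\"ucker coordinates in a torus-invariant prime ideal are exactly those that vanish on a cell of Postnikov's totally nonnegative grassmannian \cite{Po}. They summarised this by calling total positivity a quantum phenomenon.

Their correspondence concerns the vanishing of coordinates, whereas total positivity is a condition on signs. In this paper we ask whether the quantum grassmannian also determines the signs. The question makes sense when $|q|=1$, since $\oqg$ then has an involution with $[I]^*=[I]$. For $q=1$, the irreducible representations by strongly commuting self-adjoint operators are the real points of the cone over the grassmannian, and the positive points play no special role. We show that, for most other $q$ and all large grassmannians, only the positive part of the generic stratum survives.

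The positive part has been quantised by Fock and Goncharov \cite{FG}, in the setting of cluster varieties. Related constructions are the positive representations of Frenkel and Ip \cite{FI,Ip}, and the totally positive quantum groups of De Commer, Schrader, Shapiro and Voigt \cite{DSSV} and of De Commer, Janssens and Malfait \cite{DJM}. In all of these, positivity is part of the definition. In rank one it is a genuine restriction: Schm\"udgen \cite{Sch} and Woronowicz \cite{Wo} constructed well-behaved representations by operators of indefinite sign. Our result says that these have no generic counterpart in higher rank.

Throughout, $2\leq m\leq n-2$, $0<\hbar<\pi$, $q=e^{i\hbar}$ and $q^{1/2}=e^{i\hbar/2}$. If $I$ and $J$ are weakly separated then $[I][J]=q^{c(I,J)}[J][I]$, for an explicit integer $c(I,J)$ found by Leclerc and Zelevinsky \cite{LZ}.

\begin{definition}\label{def-int}
A $*$-representation of $\oqg$ on a dense invariant subspace $D$ of a Hilbert space $\HH$ is \emph{integrable} if the following hold.
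\begin{enumerate}
\item[(I1)] Each $[I]$ is essentially self-adjoint on $D$. We write $X_I$ for its closure.
\item[(I2)] If $I$ and $J$ are weakly separated then $\sgn X_I$ commutes with $X_J$, and
\[
|X_I|^{it}X_J|X_I|^{-it}=e^{-\hbar t\,c(I,J)}X_J\quad\text{on }(\ker X_I)^\perp,\ \text{ for all }t\in\R .
\]
\end{enumerate}
It is \emph{generic} if $X_I$ is injective for the $n$ cyclic intervals $I$, and \emph{totally positive} if every $X_I$ is positive and injective. Reducing subspaces, irreducibility and equivalence refer to the family $(X_I)$.
\end{definition}

Condition (I2) is the usual Weyl form of quasi-commutation; at $\hbar=0$ it says that $X_I$ and $X_J$ commute strongly. The cyclic intervals form the Grassmann necklace of the zero ideal, so the generic representations are those that live over the generic stratum of \cite{LLN}.

Let $\Sigma$ be the group of functions $\chi(I)=\epsilon_0\prod_{i\in I}\epsilon_i$, where $\epsilon_0,\dots,\epsilon_n\in\{\pm1\}$. It acts by $[I]\mapsto\chi(I)[I]$ on $\oqg$ and on the real cone over the grassmannian.

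\begin{theorem}\label{thm-main}
Assume that $(m-2)(n-m-2)\geq6$ and that $4\pi/\hbar\notin\Z$.
\begin{enumerate}
\item[(1)] In any generic integrable representation of $\oqg$, the space $\HH$ is the orthogonal sum of reducing subspaces $\HH_\chi$, for $\chi\in\Sigma$, such that every $\chi(I)X_I$ is positive and injective on $\HH_\chi$.
\item[(2)] The equivalence classes of irreducible generic integrable representations are in bijection with the pairs $(\chi,\mathcal L)$, where $\chi\in\Sigma$ and $\mathcal L$ is a symplectic leaf of the cone over the totally positive grassmannian.
\end{enumerate}
If $4\leq m\leq n-4$ then it is enough to assume that $2\pi/\hbar\notin\Z$.
\end{theorem}

The condition on $\hbar$ holds whenever $q$ is not a root of unity. The next result shows that neither hypothesis can be dropped, and hence that positivity is not hidden in Definition~\ref{def-int}.

\begin{theorem}\label{thm-sharp}
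Assume that $(m-2)(n-m-2)\leq3$, or that $\hbar=\pi/(8k-2)$ for a positive integer $k$. Then $\oqg$ has a generic integrable representation in which the members of any maximal weakly separated collection take all possible joint signs.
\end{theorem}

We do not settle the cases in which $(m-2)(n-m-2)$ is $4$ or $5$, namely $G_{4,8}$, $G_{3,9}$, $G_{3,10}$ and their duals. We also do not treat the non-generic strata. On the other hand, the method is not confined to grassmannians: Theorem~\ref{thm-cluster} is a version for quantum cluster algebras.

The strategy of the proof is the following. A three-term Pl\"ucker relation expresses one coordinate as a sum of two $q^2$-commuting monomials in the others. If these monomials have opposite signs then their sum needs a boundary condition in order to be self-adjoint. This condition is given by a \emph{reflection operator}, which joins two different sign patterns. We compute how the reflection operators change under mutation. The answer involves the phase
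\begin{equation}\label{eq-theta}
\theta:=i\,e^{i\pi^2/4\hbar},
\end{equation}
and it leads to one relation for each square of a grid-shaped quiver. These relations exclude a certain $3\times3$ sign pattern unless $\theta^{16}=1$, and a certain $2\times5$ pattern unless $\theta^{32}=1$. Finally, on a large grid, every non-positive pattern is joined by reflections to one that contains an excluded pattern.

Several ingredients are borrowed. The analysis of a single relation goes back to Schm\"udgen \cite{Sch} and Woronowicz \cite{Wo}, and the reflection operators and the special function in Section~\ref{sec-one} are those of \cite{Wo}. We reprove what we need in a form suited to mutation. An arithmetic restriction on $\hbar$ already appears in the quantum `$ax+b$' group of Woronowicz and Zakrzewski \cite{WZ}, where it comes from the comultiplication. The totally positive representations are those of Fock and Goncharov. The moves on sign patterns were used by Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{SSVZ} to count the components of real double Bruhat cells. The new steps are in Sections~\ref{sec-rel} and~\ref{sec-pos}.

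Section~\ref{sec-seeds} sets up seeds and Weyl systems, and Section~\ref{sec-one} deals with one exchange relation. The relations between reflections are derived in Section~\ref{sec-rel} and used in Section~\ref{sec-pos} to prove positivity. Section~\ref{sec-exist} constructs representations and completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-sharp}. Section~\ref{sec-app} contains applications to quantum matrices and quantum groups.

\section{Quantum seeds and Weyl systems}\label{sec-seeds}

\subsection{Quantum seeds}

Let $\cA$ be a quantum cluster algebra in the sense of \cite{BZ}, with frozen variables not inverted, specialised at our value of $q^{1/2}$. The bar involution makes $\cA$ a $*$-algebra in which the cluster variables are self-adjoint.

A seed $\mathbf s$ consists of cluster variables $x_1,\dots,x_N$, a skew-symmetric form $\ang{\,,}$ on $\Z^N$, and a column $y_k\in\Z^N$ of the exchange matrix for each mutable vertex $k$. The normalised monomials are self-adjoint and satisfy $x^\alpha x^\beta=q^{\ang{\alpha,\beta}/2}x^{\alpha+\beta}$. We always assume that
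\begin{equation}\label{eq-compat}
\ang{e_j,y_k}=-2\delta_{jk}.
\end{equation}
Then $(y_j)_k=-(y_k)_j$ for mutable $j$ and $k$. We call $j$ and $k$ \emph{adjacent} if this number is nonzero.

Set $f_k^{\pm}:=-e_k+[\mp y_k]_+$, so that $f_k^-=f_k^++y_k$. The mutation $\mu_k$ replaces $x_k$ by
\[
x_k'=x^{f_k^+}+x^{f_k^-}.
\]
The \emph{exchange relation} is this identity multiplied by $x_k$. Let $\iota_k^\pm$ be the automorphism of $\Z^N$ that sends $e_k$ to $f_k^\pm$ and fixes the other $e_j$. It carries the form of $\mu_k\mathbf s$ to the form of $\mathbf s$. The rule for matrix mutation says that the columns $y_l'$ of $\mu_k\mathbf s$ satisfy
\begin{equation}\label{eq-iota}
\iota_k^\pm(y_k')=-y_k,\qquad \iota_k^\pm(y_l')=y_l+[\mp(y_k)_l]_+\,y_k\quad(l\neq k).
\end{equation}

\subsection{Pl\"ucker seeds}\label{sec-plucker}

We need the following facts from \cite{Sc,OPS,GL,JKS}. There is a quantum cluster algebra $\cA$ satisfying \eqref{eq-compat}, and a $*$-homomorphism $\oqg\to\cA$ that sends each $[I]$ to a cluster variable. Each maximal weakly separated collection is the cluster of a seed, whose form is given by $c(I,J)$. We call these the \emph{Pl\"ucker seeds}. Let $a,b,c,d$ be cyclically ordered and lie outside the $(m-2)$-element set $S$. If a Pl\"ucker seed contains $Sac$, $Sab$, $Sbc$, $Scd$ and $Sad$, then mutation replaces $Sac$ by $Sbd$, and the exchange relation is the three-term quantum Pl\"ucker relation. Every three-term relation arises in this way, and these mutations connect all Pl\"ucker seeds.

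An \emph{$r\times s$ grid} is a quiver whose vertices form an $r\times s$ array, with one arrow between neighbouring vertices, in which every unit square is an oriented cycle. We colour its vertices as on a chessboard.

For $0\leq i\leq m$, $0\leq j\leq n-m$ and $t=2p+i+j$ with $p\in\Z$, set
\[
I(i,j,t):=[p+1,p+i]\cup[p+i+j+1,p+j+m]\pmod n .
\]
On the boundary of the range of $(i,j)$ these sets are cyclic intervals. In the interior, a three-term relation expresses the product of the two coordinates $I(i,j,t\pm1)$ in terms of the product of the $I(i\pm1,j,t)$ and the product of the $I(i,j\pm1,t)$. The sets with $p=0$ form the standard rectangles seed. Repeated use of these relations turns it into the Pl\"ucker seed consisting of the sets with $t\in\{0,1\}$, which we call the \emph{square seed}.

The mutable part of the square seed is an $(m-1)\times(n-m-1)$ grid. Mutating at any set of pairwise non-adjacent vertices gives a Pl\"ucker seed. Moreover, if some vertices of one colour have been mutated, then any vertices of the other colour whose neighbours have all been mutated can be mutated in turn, and the result is again a Pl\"ucker seed.

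\begin{convention}\label{conv}
We treat two cases together. In the first, $R=\oqg$ and the \emph{admissible} seeds are the Pl\"ucker seeds. In the second, $R=\cA$ and all seeds are admissible. A $*$-representation of $R$ is \emph{integrable} if (I1) and (I2) hold for the variables of each admissible seed. It is \emph{nondegenerate} if, in addition, the closures of all these variables are injective.
\end{convention}

\begin{lemma}\label{lem-generic}
A generic integrable representation of $\oqg$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of those $I$ for which $X_I$ is injective. We claim that if $Sab,Scd\in\mathcal K$ then $Sac,Sbd\in\mathcal K$.

Write $[Sac][Sbd]=\lambda_1M_1+\lambda_2M_2$, where $M_1$ and $M_2$ are the self-adjoint normalisations of $[Sab][Scd]$ and $[Sad][Sbc]$. By \eqref{eq-compat}, $\lambda_1/\lambda_2=q^{\pm1}$, which is not real. The projection $E$ onto $\ker X_{Sac}$ commutes with the closures of the four factors of $M_1$ and $M_2$. So the operators $EM_1$ and $EM_2$ are symmetric on $D$, and $\lambda_1EM_1+\lambda_2EM_2=0$. Hence $EM_1=0$. Thus $X_{Sab}X_{Scd}E\xi=0$ for all $\xi\in D$, and so $E=0$. The same argument applies to $Sbd$.

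We now show, by induction on $n$, that any collection $\mathcal K$ with this closure property that contains the cyclic intervals contains all $m$-element sets. There is nothing to prove if $n\leq m+1$. Otherwise, set $J(i,j):=[i,i+m]\setminus\{i+j\}$ for $0\leq j\leq m$. This is an interval if $j$ is $0$ or $m$. For the other values of $j$, the closure property applied to $[i,i+m-1]$ and $J(i+1,j-1)$ produces $J(i,j)$. So $\mathcal K$ contains every $J(i,j)$, and hence all cyclic intervals of the ground set with any one element removed. The induction hypothesis finishes the proof.
\end{proof}

\subsection{Weyl systems}

A \emph{Weyl system} for a seed consists of a strongly continuous family of unitaries $W(\alpha)$, for $\alpha\in\R^N$, with
\[
W(\alpha)W(\beta)=e^{-i\hbar\ang{\alpha,\beta}/2}W(\alpha+\beta),
\]
together with a homomorphism $\varepsilon$ from $\Z^N$ to self-adjoint unitaries that commute with $W$. We write $W(t\alpha)=e^{itL(\alpha)}$ and $|X|^\alpha:=e^{L(\alpha)}$. For integral $\alpha$ we set $X^\alpha:=\varepsilon(\alpha)|X|^\alpha$, and $X_j:=X^{e_j}$. Note that
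\begin{equation}\label{eq-scale}
W(\beta)|X|^\alpha W(\beta)^*=e^{-\hbar\ang{\beta,\alpha}}|X|^\alpha .
\end{equation}
A nondegenerate integrable representation gives a Weyl system for each admissible seed, in which $X_j$ is the closure of $x_j$.

The \emph{Gaussian space} $\cG$ is the span of the vectors $\int e^{-Q(\beta)+\ell(\beta)}W(\beta)\xi\,d\beta$, where $\xi\in\HH$, $Q$ is a positive definite quadratic form, and $\ell$ is a complex linear form. It is dense, and is invariant under $W$ and under the commutant of $W$. For $g\in\cG$, the function $t\mapsto W(t\alpha)g$ is entire, with values in $\cG$. Hence the $|X|^\alpha$ preserve $\cG$, and $x^\alpha\mapsto X^\alpha$ is a $*$-representation of the quantum torus on $\cG$.

Inner products are written $(\,,)$ and are linear in the first variable.

\begin{lemma}\label{lem-gauss}
For $\xi\in\HH$, set $K(\xi):=\{\alpha\in\R^N\mid\xi\in\dom|X|^\alpha\}$.
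\begin{enumerate}
\item[(1)] There is a sequence in $\cG$ that converges to $\xi$ in the graph norm of $|X|^\alpha$ for every $\alpha\in K(\xi)$.
\item[(2)] The set $K(\xi)$ is closed under taking midpoints and under multiplication by scalars in $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), average $W(\beta)\xi$ against a Gaussian approximate identity and use \eqref{eq-scale}. For $g\in\cG$ we have $\||X|^{(\alpha+\beta)/2}g\|^2=|(|X|^\alpha g,|X|^\beta g)|$, so the statement on midpoints follows from (1). The statement on scalars follows from the spectral theorem.
\end{proof}

For mutable $k$, let $S_k$ be the symmetric operator $X^{f_k^+}+X^{f_k^-}$ with domain $\cG$.

\begin{lemma}\label{lem-module}
Let $D\subseteq\HH$ be an $R$-module on which each $x_j$ acts as a restriction of $X_j$. Then $\N^N\subseteq K(\xi)$ for all $\xi\in D$. If $\mu_k\mathbf s$ is admissible then $x_k'$ acts on $D$ as a restriction of $S_k^*$.
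\end{lemma}

\begin{proof}
For $\alpha\in\N^N$ and $g\in\cG$ we have $(x^\alpha\xi,g)=(\xi,X^\alpha g)$, and $\cG$ is a core for $X^\alpha$. This gives the first statement. The exchange relation now gives $(x_k'\xi,X_kg)=(x_kx_k'\xi,g)=(\xi,S_kX_kg)$, and $X_k\cG=\cG$.
\end{proof}

\section{Reflection operators}\label{sec-one}

In this section we fix a Weyl system and a mutable vertex $k$. We write $y:=y_k$, $f:=f_k^+$ and $S:=S_k$, and we set
\[
U:=L(y),\qquad A:=|X|^f,\qquad B:=|X|^{f+y},\qquad P=P_k:=\tfrac12(1-\varepsilon(y)).
\]
Thus $P$ projects onto the subspace on which the two terms of $S$ have opposite signs.

\subsection{Boundary values}

\begin{definition}
A vector $\xi\in\HH$ \emph{vanishes on the wall $k$} if $e^{\hbar t}(W(ty)\xi,g)\to0$ as $t\to+\infty$, for every $g\in\cG$.
\end{definition}

These vectors form a subspace that is invariant under the commutant of $W$.

As $\ang{f,y}=2$, the Stone--von Neumann theorem identifies $\HH$ with a space $L^2(\R,du;\HH')$ in such a way that $U$ is multiplication by $u$ and $(A^{it}\xi)(u)=\xi(u-2\hbar t)$. Operators that commute with $A$ and $U$ act on $\HH'$. The domain of $A$ is the Hardy space of the strip $\Omega:=\{0\leq\operatorname{Im}u\leq2\hbar\}$, and $(A\xi)(u)=\xi(u+2i\hbar)$. The elements of $\cG$ are entire functions that decay faster than any exponential on horizontal strips. On $\cG$ we have
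\[
B=e^{u+i\hbar}A,\qquad S=\varepsilon(f)\,p(u)A,\qquad\text{where }p(u):=1+\varepsilon(y)e^{u+i\hbar}.
\]

\begin{lemma}\label{lem-vanish}
If $K(\xi)$ contains a vector $\alpha$ with $\alpha_k=-\frac12$, then $\xi$ vanishes on the wall $k$.
\end{lemma}

\begin{proof}
Here $\ang{y,\alpha}=-1$. By \eqref{eq-scale}, $e^{\hbar t}(W(ty)\xi,g)=(e^{itU}|X|^\alpha\xi,|X|^{-\alpha}g)$. This tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

Let $\cF$ be the space of $\HH'$-valued functions that are meromorphic near $\Omega$, decay faster than any exponential on $\Omega$, and have no singularity in $\Omega$ except possibly a simple pole at $i\hbar$ with residue in $P\HH'$.

\begin{lemma}\label{lem-domain}
We have $\dom\overline S=\dom A\cap\dom B$ and $\dom S^*=\dom\overline S+\cF$. The residue at $i\hbar$ extends to a linear surjection $r:\dom S^*\to P\HH'$ that is zero on $\dom\overline S$. For $\xi,\xi'\in\dom S^*$, the following hold.
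\begin{enumerate}
\item[(1)] $r(\xi)=0$ if and only if $\xi$ vanishes on the wall $k$.
\item[(2)] $(S^*\xi,\xi')-(\xi,S^*\xi')=2\pi i\,(\varepsilon(f)r(\xi),r(\xi'))$.
\item[(3)] $\sigma f_k^\pm\in K(\xi)$ for $0\leq\sigma<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $0<\hbar<\pi$, the functions $|1\pm e^{u+i\hbar}|$ are comparable to $1+e^u$ on $\R$. So $\|Sg\|$ is comparable to $\|Ag\|+\|Bg\|$, and Lemma~\ref{lem-gauss} gives the domain of $\overline S$. A shift of contour shows that $\cF\subseteq\dom S^*$, with
\begin{equation}\label{eq-adj}
(S^*\xi)(u)=\varepsilon(f)\,p(u)\,\xi(u+2i\hbar)\qquad(\xi\in\cF).
\end{equation}
The pole does not contribute, because $Pp(-i\hbar)=0$.

Now let $\xi\in\dom S^*$ and $\eta:=\varepsilon(f)S^*\xi$. Put $\gamma(u):=e^{-u^2}$, and let $g$ range over the span of the functions $e^{-u^2+bu}h$ with $b\in\C$ and $h\in\HH'$. Both the functions $g$ and the functions $\gamma g$ form cores for $A$ and for $B$, since they form dense subspaces that are invariant under $A^{it}$ and $B^{it}$. Testing $\xi$ against $\gamma g$ shows that
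\[
F(u):=\gamma(u-2i\hbar)\,(1+\varepsilon(y)e^{u-i\hbar})\,\xi(u)
\]
lies in $\dom A$, with $AF=\gamma\eta$. The middle factor is invertible on $\Omega$, apart from a simple zero at $i\hbar$ on $P\HH'$. After subtracting an element of $\cF$ from $\xi$, we may assume that $PF(i\hbar)=0$. We can then divide by the middle factor within the Hardy space. This gives $(\xi,A\gamma g)=(p^{-1}\eta,\gamma g)$, and hence also $(\xi,B\gamma g)=(e^{u+i\hbar}p^{-1}\eta,\gamma g)$. As $p^{-1}$ and $e^up^{-1}$ are bounded on $\R$, we obtain $\xi\in\dom A\cap\dom B$. So $\dom S^*=\dom\overline S+\cF$.

Elements of $\dom\overline S$ vanish on the wall, by Lemma~\ref{lem-vanish}. If $\xi\in\cF$ has residue $r$, then shifting the contour upwards gives
\[
\lim_{t\to+\infty}e^{\hbar t}(e^{itU}\xi,g)=2\pi i\,(r,g(-i\hbar))\qquad(g\in\cG).
\]
If this is zero for all $g$, then translation invariance of $\cG$ and analyticity give $(r,g(u))=0$ for all $g$ and $u$, so that $r=0$. Thus $r$ is well defined on $\dom S^*$, and (1) holds.

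It is enough to check (2) and (3) on $\cF$. The left hand side of (2) is the difference of the integrals of
\[
\big(\varepsilon(f)(1+\varepsilon(y)e^w)\,\xi(w+i\hbar),\ \xi'(\bar w+i\hbar)\big)
\]
over $\operatorname{Im}w=\hbar$ and $\operatorname{Im}w=-\hbar$. The only pole is at $w=0$, with residue $-(\varepsilon(f)r(\xi),r(\xi'))$. Finally, (3) holds because $A^\sigma$ and $B^\sigma$ shift the argument by $2i\hbar\sigma$, which does not reach the pole.
\end{proof}

\begin{definition}
A \emph{reflection at $k$} is a self-adjoint operator $T$ that commutes with $W$ and satisfies $T^2=P$ and $T\varepsilon(\alpha)=(-1)^{\alpha_k}\varepsilon(\alpha)T$. A vector $\xi$ \emph{obeys} $T$ if $(1-T)\xi$ vanishes on the wall $k$. We write $Z_T$ for the restriction of $S^*$ to the vectors in $\dom S^*$ that obey $T$.
\end{definition}

\begin{proposition}\label{prop-ext}
The map $T\mapsto Z_T$ is a bijection from the reflections at $k$ to the self-adjoint extensions of $S$ whose domains are invariant under $W(te_j)$ and $\varepsilon(e_j)$ for all $j\neq k$.
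\end{proposition}

\begin{proof}
By Lemma~\ref{lem-domain}(2), the self-adjoint extensions correspond, through $r$, to the subspaces of $P\HH'$ that equal their own orthogonal for the form $(\varepsilon(f)\,\cdot,\cdot)$. These are the graphs of the unitaries between the two eigenspaces of $\varepsilon(f)$. Equivalently, they are the fixed spaces of the self-adjoint unitaries $T$ of $P\HH'$ that anticommute with $\varepsilon(f)$. Extend such a $T$ by zero to $\HH'$. It commutes with $A$ and $U$.

The $e_j$ with $j\neq k$ span $y^\perp=\R y\oplus(f^\perp\cap y^\perp)$, and $W(ty)$ multiplies residues by a scalar. So the invariance condition says exactly that $T$ commutes with $W(f^\perp\cap y^\perp)$ and with the $\varepsilon(e_j)$ for $j\neq k$; that is, that $T$ is a reflection. By Lemma~\ref{lem-domain}(1), the extension is then $Z_T$.
\end{proof}

\begin{remark}\label{rem-local}
The operator $T$ is recovered from $Z_T$ using only $A$, $U$, $\varepsilon(f)$ and $\varepsilon(y)$. So it depends only on $Z_T$ and on those $X_j$ that occur in the exchange relation.
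\end{remark}

\subsection{Mutation of Weyl systems}

Let $\varphi$ be Faddeev's quantum dilogarithm \cite{Fa}; this is the function $\Phi^{\hbar/\pi}$ of \cite{FG}. We use the following standard properties. It is meromorphic, has no zeros or poles in $|\operatorname{Im}u|<\pi+\hbar$, and equals $1+O(e^{\operatorname{Re}u/2})$ as $\operatorname{Re}u\to-\infty$ in horizontal strips. Also $\overline{\varphi(\bar u)}=\varphi(u)^{-1}$, and
\[
\frac{\varphi(u+i\hbar)}{\varphi(u-i\hbar)}=1+e^u,\qquad
\frac{\varphi(u+i\pi)}{\varphi(u-i\pi)}=1+e^{\pi u/\hbar},\qquad
\varphi(u)\varphi(-u)=G(u):=c\,e^{u^2/4i\hbar},
\]
where $|c|=1$. Following \cite{Wo}, set
\[
\varphi_\pm(u):=\varphi(u-i\pi)\,(1\pm ie^{\pi u/2\hbar}).
\]
The identities above show that $|\varphi_\pm|=1$ on $\R$, and that
\begin{equation}\label{eq-phipm}
\varphi_\pm(u+2i\hbar)=(1-e^{u+i\hbar})\varphi_\mp(u),\qquad
\varphi_\pm(u)\varphi_\pm(-u)=\pm\theta\,G(u),
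\end{equation}
with $\theta$ as in \eqref{eq-theta}. For the last identity, put $w=e^{\pi u/2\hbar}$. Then $\varphi(u-i\pi)\varphi(-u-i\pi)=G(u)e^{i\pi^2/4\hbar}/(w+w^{-1})$, while $(1\pm iw)(1\pm iw^{-1})=\pm i(w+w^{-1})$. On $\Omega$ both functions $\varphi_\pm$ are holomorphic. The function $\varphi_-$ has no zero there, and $\varphi_+$ has a single simple zero, at $i\hbar$.

Given a reflection $T$, let $\Phi(u)$ be the operator that acts by $\varphi(u)$ on $\ker T$ and by $\varphi_\pm(u)$ on the $\pm1$ eigenspace of $T$. Define unitaries
\[
\Psi^+:=\Phi(U)^*,\qquad\Psi^-:=\Phi(-U),\qquad\Theta:=1-P+\theta T .
\]
We add a subscript when the vertex needs to be specified. For $0<\eta\leq\frac12$ we have
\begin{equation}\label{eq-psi}
(\Psi^+)^*\Psi^-=G(U)\,\Theta,\qquad|\Psi^\pm-1|\leq\text{const}\cdot e^{\pm\eta U}.
\end{equation}

\begin{proposition}\label{prop-conj}
For either choice of sign, $Z_T=\Psi^\pm X^{f_k^\pm}(\Psi^\pm)^*$.
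\end{proposition}

\begin{proof}
Let $g\in\cG$. Then $\xi:=\Psi^+g$ lies in $\cF$, and its residue is fixed by $T$. As $\varepsilon(f)$ anticommutes with $T$, the functional equations give $\varepsilon(f)\Phi(u+2i\hbar)=\Phi(u)\varepsilon(f)p(u)$. Hence $Z_T\xi=\Psi^+X^fg$, by \eqref{eq-adj}. As $\cG$ is a core for $X^f$, and both sides are self-adjoint, the formula with the plus sign follows. The other formula follows from \eqref{eq-psi}, because $G(U)^*AG(U)=B$ and $\Theta^*\varepsilon(f)\Theta=\varepsilon(f+y)$.
\end{proof}

The unitaries $\Psi^\pm$ commute with $X_j$ for $j\neq k$. So replacing $X_k$ by $Z_T$ gives a Weyl system for $\mu_k\mathbf s$, which we call the \emph{mutation by $T$}. For either choice of sign, it is given by
\begin{equation}\label{eq-mut}
W'(\alpha)=\Psi^\pm W(\iota_k^\pm\alpha)(\Psi^\pm)^*,\qquad
\varepsilon'(\alpha)=\Psi^\pm\varepsilon(\iota_k^\pm\alpha)(\Psi^\pm)^* .
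\end{equation}

\begin{remark}\label{rem-back}
The operator $T$ is also a reflection at $k$ for $(W',\varepsilon')$. As $U$ is replaced by $-U$, the unitaries $\Psi^\pm$ are replaced by $(\Psi^\mp)^*$. Since $\iota_k^\mp(f_k^\mp)=e_k$, mutating again by $T$ returns the original Weyl system.
\end{remark}

\section{Relations between reflections}\label{sec-rel}

\subsection{Transport of boundary conditions}

The next lemma follows a boundary condition at one vertex through mutations at its neighbours.

\begin{lemma}\label{lem-transport}
Fix a Weyl system, a mutable vertex $k$ and a sign $s$. Let $J$ be a set of pairwise non-adjacent mutable vertices with $s(y_j)_k>0$ for all $j\in J$. Let $T_j$, for $j\in J$, be commuting reflections, and set $\Psi:=\prod_{j\in J}\Psi_j^s$. Suppose that $\xi\in\dom S_k^*$ and $\N^N\subseteq K(\xi)$.

Then $T\mapsto\Psi T\Psi^*$ is a bijection between the reflections at $k$ before and after mutation by the $T_j$. The vector $\xi$ obeys $T$ before these mutations if and only if it obeys $\Psi T\Psi^*$ after them.
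\end{lemma}

\begin{proof}
By \eqref{eq-mut}, the mutated system is obtained by applying $\prod_j\iota_j^s$ and conjugating by $\Psi$. By the choice of $s$ and \eqref{eq-iota}, this map of lattices preserves the $k$-th coordinate and sends $y_k'$ to $y_k$. This gives the first statement. It also shows that $\xi$ obeys $\Psi T\Psi^*$ in the new system if and only if $\Psi^*\xi$ obeys $T$ in the old one. So it is enough to prove that $(\Psi^*-1)\xi$ vanishes on the wall $k$.

Set $f:=-e_k+[sy_k]_+$. This is one of $f_k^\pm$, and its coordinates in $J$ are zero. By Lemmas~\ref{lem-domain}(3) and~\ref{lem-gauss}(2), the set $K(\xi)$ contains $\sigma f+\beta$ whenever $0\leq\sigma<\frac12$ and $\beta$ has nonnegative rational coordinates. Choose a rational $\eta>0$ with $\eta|(y_j)_k|\leq\frac14$ for all $j\in J$, and set
\[
\alpha:=\tfrac12f+h\sum_{l\notin J\cup\{k\}}e_l
\]
for a large integer $h$. For $j\in J$, the vector $\alpha+\eta sy_j$ has $k$-th coordinate in $(-\frac12,0)$ and zero coordinates in $J$. Its other coordinates are large. Hence it lies in $K(\xi)$.

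As $\alpha_j=0$ for $j\in J$, the operators $L(\alpha)$, $L(y_j)$ and $T_j$ all commute. By \eqref{eq-psi},
\[
\big\||X|^\alpha(\Psi^*-1)\xi\big\|\leq\text{const}\sum_{j\in J}\big\||X|^{\alpha+\eta sy_j}\xi\big\|<\infty .
\]
Lemma~\ref{lem-vanish} completes the proof.
\end{proof}

\subsection{Commutation relations}

For the rest of this section, fix a nondegenerate integrable representation of $R$ on $D$. Suppose that $\mathbf s$ and $\mu_k\mathbf s$ are admissible. By Lemma~\ref{lem-module}, the closure of $x_k'$ is a self-adjoint extension of $S_k$. By (I2) and Proposition~\ref{prop-ext}, it equals $Z_{T_k}$ for a reflection $T_k=T_k^{\mathbf s}$. Since $D$ is a core, $T_k$ is the only reflection at $k$ that is obeyed by every vector of $D$.

\begin{lemma}\label{lem-comm}
Suppose that $j\neq k$ are non-adjacent, and that $\mathbf s$, $\mu_j\mathbf s$, $\mu_k\mathbf s$ and $\mu_k\mu_j\mathbf s$ are admissible. Then $T_k^{\mu_j\mathbf s}=T_k^{\mathbf s}$, and $T_j^{\mathbf s}$ commutes with $T_k^{\mathbf s}$.
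\end{lemma}

\begin{proof}
The exchange relation at $k$ does not involve $x_j$ and is unchanged by $\mu_j$. So the first statement follows from Remark~\ref{rem-local}. Being a reflection at $k$ for $\mu_j\mathbf s$, the operator $T_k$ commutes with the closure $Z_{T_j}$ of $x_j'$. It also commutes with $W$, and hence with the residue map at $j$. So it preserves the fixed space of $T_j$. As it is self-adjoint and commutes with $P_j$, it commutes with $T_j$.
\end{proof}

From now on, $\mathbf s$ is the square seed if $R=\oqg$, and is any seed if $R=\cA$. In both cases $T_k$ is defined for every mutable $k$, and reflections at non-adjacent vertices commute.

\begin{proposition}\label{prop-square}
Suppose that the mutable part of $\mathbf s$ contains a grid as a full subquiver. Let $a,b,c,d$ be the vertices of a unit square of the grid, in cyclic order, labelled so that $(y_b)_a=-1$ and $(y_d)_a=1$. Then
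\[
T_c\quad\text{commutes with}\quad(\Theta_b\Theta_d^*)\,T_a\,(\Theta_b\Theta_d^*)^* .
\]
\end{proposition}

\begin{proof}
If $R=\cA$, let $J:=\{b,d\}$. If $R=\oqg$, let $J$ be the set of all mutable vertices of the same colour as $b$. In both cases, $b$ and $d$ are the only common neighbours of $a$ and $c$ in $J$. By Section~\ref{sec-plucker}, all the seeds used below are admissible. Let $T_a'$ and $T_c'$ be the reflections for the seed $\mu_J\mathbf s$.

We first compute $T_a'$. Let $J_\pm$ consist of the $j\in J$ with $\pm(y_j)_a>0$, and set $\Psi_{J_\pm}:=\prod_{j\in J_\pm}\Psi_j^\pm$. By Lemma~\ref{lem-comm}, $T_a'$ is also the reflection at $a$ for $\mathbf s'':=\mu_{J_-}\mu_{J_+}\mathbf s$. We transport both $T_a$ and $T_a'$ to the middle seed $\mathbf s':=\mu_{J_+}\mathbf s$.

The seed $\mathbf s'$ is obtained from $\mathbf s''$ by mutating at $J_-$. By Lemma~\ref{lem-module} and Remark~\ref{rem-back}, we can apply Lemma~\ref{lem-transport} to this mutation, with the plus sign and the unitary $\Psi_{J_-}^*$. So $D$ obeys $\Psi_{J_-}^*T_a'\Psi_{J_-}$ in $\mathbf s'$. Now apply Lemma~\ref{lem-transport} to the mutation from $\mathbf s$ to $\mathbf s'$. It shows that $D$ obeys $\Psi_{J_+}^*\Psi_{J_-}^*T_a'\Psi_{J_-}\Psi_{J_+}$ in $\mathbf s$. By uniqueness, this reflection is $T_a$. Therefore
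\[
T_a'=V_aT_aV_a^*,\qquad V_a:=\prod_{j\in J}\Psi_j^{s(j,a)},
\]
where $s(j,a)$ is the sign of $(y_j)_a$. If $(y_j)_a=0$ then either sign may be used, because $\Psi_j^\pm$ commutes with $T_a$. The same formula holds for $c$.

We can choose $s(j,a)=s(j,c)$ for all $j\neq b,d$. As the square is an oriented cycle, the signs at $b$ and at $d$ are opposite for $a$ and $c$. By \eqref{eq-psi}, the unitary $V_c^*V_a$ is $\Theta_b\Theta_d^*$ times a function of $L(y_b)$ and $L(y_d)$. The latter commutes with all reflections.

Finally, the arrows between $a$ and $c$ created by $\mu_b$ and by $\mu_d$ cancel. So $a$ and $c$ are non-adjacent in $\mu_J\mathbf s$, and $T_a'$ commutes with $T_c'$ by Lemma~\ref{lem-comm}. Conjugating by $V_c^*$ gives the result.
\end{proof}

\section{Integrable representations: positivity}\label{sec-pos}

We keep the representation and the seed of the previous section. A \emph{pattern} on a set $\Gamma$ of mutable vertices is a function $v:\Gamma\to\{0,1\}$. The vertex $k$ is \emph{active} if $v(k)=1$. Let $\HH_v$ be the subspace on which $P_k=v(k)$ for all $k\in\Gamma$.

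If $k$ is active then $T_k$ maps $\HH_v$ unitarily onto $\HH_{v'}$, where $v'$ differs from $v$ exactly at those $j$ for which $(y_j)_k$ is odd. We call the passage from $v$ to $v'$ a \emph{move}.

\subsection{Two excluded patterns}

\begin{proposition}\label{prop-excluded}
Suppose that $\Gamma$ is a full subquiver of the mutable part of $\mathbf s$.
\begin{enumerate}
\item[(1)] If $\Gamma$ is a $3\times3$ grid, $v=\pat{1&0&1\\0&1&0\\0&0&0}$ and $\HH_v\neq0$, then $\theta^{16}=1$.
\item[(2)] If $\Gamma$ is a $2\times5$ grid, $v=\pat{0&1&0&1&0\\0&0&1&0&0}$ and $\HH_v\neq0$, then $\theta^{32}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Divide the vertices into \emph{centres} $\bullet$, \emph{corners} $\ast$ and \emph{white vertices} $\pm$, as follows:
\[
\begin{matrix}\ast&-&\ast\\+&\bullet&+\\\ast&-&\ast\end{matrix}
\qquad\qquad\qquad
\begin{matrix}+&\bullet&+&\bullet&+\\\ast&-&\ast&-&\ast\end{matrix}
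\]
Let $C$ be the product of the reflections at the centres. With $j$ running over the white vertices, and with the signs shown, set
\[
\Pi:=\prod_j(1-P_j+T_j),\qquad\sigma:=\sum_j\pm P_j,\qquad M:=\prod_j\Theta_j^{\pm1}=\theta^\sigma\Pi .
\]
We may assume that $(y_j)_a=-1$ whenever $a$ is a centre and $j$ is a neighbour marked $+$. For the opposite orientation one replaces $M$ by $M^*$, which only replaces $\theta$ by $\theta^{-1}$ below.

Let $a$ be a centre and $c$ a corner. We claim that $T_c$ commutes with $MT_aM^*$. Only the factors of $M$ at the neighbours of $a$ matter. Those that are not adjacent to $c$ commute with $T_c$. The others, if there are any, form the factor $\Theta_b\Theta_d^*$ of Proposition~\ref{prop-square}. This proves the claim. As $T_c$ also commutes with $T_a$, it commutes with
\[
Y:=MCM^*C .
\]

We now restrict to the sum of the spaces $\HH_w$ over those patterns $w$ in which every centre is active and has an even number of active neighbours. This subspace is invariant under $C$, $\Pi$ and the reflections at the corners. On it, $C$ and $\Pi$ are unitary involutions, and
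\[
Y=\theta^\tau(\Pi C)^2,\qquad\text{where }\tau:=\sigma-C\sigma C .
\]
The operator $\tau$ acts on $\HH_w$ by an integer $\tau(w)$. It commutes with $\Pi$ and anticommutes with $C$. Hence $CYC=Y^{-1}$ and $\Pi Y\Pi=\theta^{2\tau}Y^{-1}$. So, if $Y^2$ acts on $\HH_w$ by a scalar $\lambda$, then it acts
\begin{itemize}
\item by $\lambda$ after a move at a corner;
\item by $\lambda^{-1}$ on $C\HH_w$;
\item by $\theta^{4\tau(w)}\lambda^{-1}$ on $\Pi\HH_w$.
\end{itemize}
Suppose that no white vertex is active in $w$. Then $\tau(w)=0$ and $Y=C\Pi C$ on $\HH_w$, so that $Y^2=1$ there.

In case (1), consider the following sequence, in which $\ast$ stands for moves at all active corners:
\[
\pat{1&0&1\\0&1&0\\0&0&0}\xrightarrow{\ \ast\ }
\pat{1&0&1\\1&1&1\\0&0&0}\xrightarrow{\ \Pi\ }
\pat{0&0&0\\1&1&1\\1&0&1}\xrightarrow{\ \ast\ }
\pat{0&0&0\\0&1&0\\1&0&1}.
\]
At the middle step $\tau=4$. So $Y^2$ acts on the successive spaces by $1,1,\theta^{16},\theta^{16}$. The last space is nonzero and has no active white vertex. Hence $\theta^{16}=1$.

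In case (2), consider the sequence
\begin{align*}
\pat{0&1&0&1&0\\0&0&1&0&0}&\xrightarrow{\ C\ }
\pat{1&1&0&1&1\\0&1&1&1&0}\xrightarrow{\ \ast\ }
\pat{1&1&1&1&1\\0&0&1&0&0}\xrightarrow{\ \Pi\ }
\pat{1&1&1&1&1\\1&0&0&0&1}\\
&\xrightarrow{\ \ast\ }
\pat{0&1&1&1&0\\1&1&0&1&1}\xrightarrow{\ \Pi\ }
\pat{0&1&1&1&0\\0&1&1&1&0}\xrightarrow{\ \ast\ }
\pat{0&1&0&1&0\\0&0&1&0&0}.
\end{align*}
Here $\tau=4$ at the first application of $\Pi$, and $\tau=-4$ at the second. So $Y^2$ acts on the successive spaces by $1,1,1,\theta^{16},\theta^{16},\theta^{-32},\theta^{-32}$. Hence $\theta^{32}=1$.
\end{proof}

By \eqref{eq-theta}, $\theta^{16}=1$ if and only if $2\pi/\hbar\in\Z$, and $\theta^{32}=1$ if and only if $4\pi/\hbar\in\Z$.

\subsection{Orbits of patterns}

For a graph $\Gamma$, let $\omega$ be the alternating form on $\F_2^\Gamma$ given by adjacency. Let $Q$ be the quadratic form with polarisation $\omega$ that takes the value $1$ on each vertex. We use the following theorem of Janssen \cite{Ja} and Brown and Humphries \cite{BH}; see also \cite{SSVZ,Se}.

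\begin{theorem}\label{thm-orbits}
Suppose that $\Gamma$ is connected and contains $E_6$ as an induced subgraph, and that $\omega$ is nondegenerate. Then the group generated by the transvections $\zeta\mapsto\zeta+\omega(\zeta,e_k)e_k$, for $k\in\Gamma$, has two orbits on the nonzero vectors, and they are distinguished by $Q$.
\end{theorem}

\begin{proposition}\label{prop-zero}
Suppose that the mutable vertices of $\mathbf s$ are connected by the edges for which $(y_j)_k$ is odd. Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] The mutable part contains a $3\times4$ grid as a full subquiver, and $2\pi/\hbar\notin\Z$.
\item[(b)] The mutable part contains a $2\times7$ grid as a full subquiver, and $4\pi/\hbar\notin\Z$.
\end{enumerate}
Then $\varepsilon(y_k)=1$ for every mutable $k$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the grid. Suppose that $\HH_v\neq0$ for a nonzero pattern $v$ on the set of all mutable vertices. If no vertex of $\Gamma$ is active, then a move at an active vertex nearest to $\Gamma$ creates a nearer one. So we may assume that $v$ is nonzero on $\Gamma$, and from now on we consider only patterns on $\Gamma$.

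The graph $\Gamma$ contains an induced $E_6$. The Pfaffian of $\omega$ is the number of perfect matchings of $\Gamma$ modulo $2$. This number is $11$ in case (a) and $21$ in case (b), so $\omega$ is nondegenerate. Hence $v=\omega(\zeta,\cdot)$ for a unique $\zeta\neq0$. The transvection at $k$ performs the move at $k$ if $k$ is active, and fixes $\zeta$ otherwise. By Theorem~\ref{thm-orbits} and Proposition~\ref{prop-excluded}, we reach a contradiction once we have found two vectors, with different values of $Q$, whose patterns contain an excluded pattern.

Write $e_{ij}$ for the vertex in row $i$ and column $j$. In case (a), take $e_{12}$ and $e_{12}+e_{11}+e_{22}+e_{33}$. Both give the pattern of Proposition~\ref{prop-excluded}(1) on the first three columns. In case (b), take $e_{13}$ and $e_{13}+e_{17}$. Both give the pattern of Proposition~\ref{prop-excluded}(2) on the first five columns. In each case $Q$ is $1$ on the first vector and $0$ on the second.
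\end{proof}

\subsection{Positivity of all variables}

\begin{lemma}\label{lem-spread}
Suppose that $\varepsilon(y_k)=1$ for every mutable vertex $k$ of $\mathbf s$. Then the same holds in every admissible seed. The closures of all variables of admissible seeds are determined by $(W,\varepsilon)$, and they have the same reducing subspaces as $(W,\varepsilon)$. The sign of each of them is of the form $\varepsilon(\alpha)$.
\end{lemma}

\begin{proof}
We have $T_k=0$, so that $\Psi_k^+=\varphi(L(y_k))^*$. By \eqref{eq-mut}, the mutated system is determined by $(W,\varepsilon)$, and $\varepsilon'=\varepsilon\circ\iota_k^+$. By Remark~\ref{rem-back}, the two systems have the same commutant. By \eqref{eq-iota}, $\varepsilon'(y_l')=1$ for all $l$. The result follows, since the admissible seeds are connected by mutations.
\end{proof}

A character $\chi:\Z^N\to\{\pm1\}$ that is trivial on every $y_k$ defines an automorphism $x^\alpha\mapsto\chi(\alpha)x^\alpha$ of $\cA$. It multiplies each cluster variable by a sign, and we call it a \emph{sign automorphism}.

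\begin{theorem}\label{thm-cluster}
Let $\cA$ be a quantum cluster algebra satisfying \eqref{eq-compat}. Assume that $\hbar$ and some seed of $\cA$ satisfy the hypotheses of Proposition~\ref{prop-zero}. Then the space of any nondegenerate integrable representation of $\cA$ is a finite orthogonal sum of reducing subspaces, on each of which all cluster variables are positive after twisting by a sign automorphism.
\end{theorem}

\begin{proof}
Take the joint eigenspaces of $\varepsilon$, and apply Proposition~\ref{prop-zero} and Lemma~\ref{lem-spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
The representation is nondegenerate, by Lemma~\ref{lem-generic}. Up to transposition, the square seed contains a $3\times4$ grid if $4\leq m\leq n-4$, and a $2\times7$ grid otherwise. So Proposition~\ref{prop-zero} and Lemma~\ref{lem-spread} apply. Each joint eigenspace of $\varepsilon$ is reducing, and each $X_I$ has a constant sign $\chi(I)$ on it.

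The sign of $x_kx_k'$ equals the sign of both monomials in the exchange relation. Therefore
\[
\chi(Sac)\chi(Sbd)=\chi(Sab)\chi(Scd)=\chi(Sad)\chi(Sbc)
\]
for every three-term relation. So, for fixed $a\neq b$, the product $\chi(S'a)\chi(S'b)$ does not change when one element of the $(m-1)$-element set $S'$ is exchanged. Hence it is a constant $\epsilon_{ab}$. As $n\geq m+2$, we can choose $S'$ to avoid any three given indices, and so $\epsilon_{ab}\epsilon_{bc}=\epsilon_{ac}$. Thus $\epsilon_{ab}=\epsilon_a\epsilon_b$ for suitable signs $\epsilon_a$, and $\chi\in\Sigma$.
\end{proof}

\section{Integrable representations: existence}\label{sec-exist}

\subsection{Flat systems}

By a \emph{system} for a seed of $\cA$ we mean a Weyl system together with a reflection $T_k$ at every mutable vertex. It is \emph{commutative} if reflections at non-adjacent vertices commute. The mutation at $j$ of a commutative system consists of the Weyl system \eqref{eq-mut} and the reflections
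\[
T_k':=\Psi_j^sT_k(\Psi_j^s)^*,\qquad\text{where }s(y_j)_k\geq0 .
\]
If $(y_j)_k=0$ then $T_k'=T_k$ for either sign. Mutation is an involution, by Remark~\ref{rem-back}. By \eqref{eq-psi}, after the whole mutated system has been conjugated by $(\Psi_j^+)^*$, the rule becomes
\begin{equation}\label{eq-hurwitz}
\varepsilon'=\varepsilon\circ\iota_j^+,\qquad
T_k'=\begin{cases}\Theta_jT_k\Theta_j^*&\text{if }(y_j)_k<0,\\ T_k&\text{otherwise.}\end{cases}
\end{equation}
A system is \emph{flat} if it is commutative and remains so under every sequence of mutations.

\begin{proposition}\label{prop-flat}
The Weyl system of a flat system comes from a nondegenerate integrable representation of $\cA$.
\end{proposition}

\begin{proof}
Call an $\cA$-module $D\subseteq\HH$ \emph{adapted} to a system if each $x_k$ acts as a restriction of $X_k$ and each $x_k'$ acts as a restriction of $Z_{T_k}$.

We claim that an adapted module remains adapted after mutation at $j$. This is clear for the variables of the new seed. For the exchange at $j$ it is Remark~\ref{rem-back}. For the exchange at a vertex not adjacent to $j$, neither the element nor the operator changes. For the exchange at a vertex adjacent to $j$, it follows from Lemmas~\ref{lem-module} and~\ref{lem-transport}.

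Let $\gamma$ run over all finite sequences of mutations, and let $\cG_\gamma$ be the Gaussian space of the corresponding system. By the quantum Laurent phenomenon \cite{BZ}, $\cG_\gamma$ is an $\cA$-module. It is adapted to its own system, and hence to all of them. We claim that
\begin{equation}\label{eq-symm}
(b\xi,g)=(\xi,b^*g)\qquad(b\in\cA,\ \xi\in\cG_\gamma,\ g\in\cG_\delta).
\end{equation}
This holds when $b$ is a polynomial in the variables of the seed $\delta$. In general, $x^\alpha b$ is such a polynomial for some $\alpha\in\N^N$. Hence $(b\xi,x^\alpha g)=(x^\alpha b\xi,g)=(\xi,b^*x^\alpha g)$. As $x^\alpha\cG_\delta=\cG_\delta$, the claim follows.

By \eqref{eq-symm}, the module structures combine into a $*$-representation on $D:=\sum_\gamma\cG_\gamma$. Each variable of the seed $\delta$ acts on $D$ as a restriction of the corresponding self-adjoint operator, and $D$ contains the core $\cG_\delta$. So (I1) and (I2) hold.
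\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
By part (1), an irreducible generic integrable representation is the twist of a totally positive one by a unique $\chi\in\Sigma$. By Lemma~\ref{lem-spread}, a totally positive representation is determined by the family $W$ of the square seed, and it is irreducible if and only if $W$ is. Every $W$ occurs. Indeed, the system with $\varepsilon=1$ and all $T_k=0$ is flat, so we can apply Proposition~\ref{prop-flat} and restrict along $\oqg\to\cA$. By the Stone--von Neumann theorem, the irreducible $W$ are classified by the real linear forms on the radical of $\ang{\,,}$.

On the classical side, the coordinates of a Pl\"ucker seed identify the cone over the totally positive grassmannian with $\R_{>0}^N$, by \cite{Sc,OPS}. The semiclassical Poisson bracket is $\{\log x_i,\log x_j\}=\ang{e_i,e_j}$. So the symplectic leaves are the common level sets of the functions $\log x^\alpha$ with $\alpha$ in the radical. They are classified by the same linear forms.
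\end{proof}

\subsection{Representations of indefinite sign}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Fix a seed of the cluster algebra of the grassmannian, and a family $W$ for it on a nonzero space $\HH_0$. Let $V$ have an orthonormal basis $\delta_\chi$ indexed by the characters $\chi:\Z^N\to\{\pm1\}$. On $\HH_0\otimes V$, define the \emph{standard system} by
\[
\varepsilon(\alpha)\delta_\chi=\chi(\alpha)\delta_\chi,\qquad
T_k\delta_\chi=\begin{cases}\delta_{\chi\chi_k}&\text{if }\chi(y_k)=-1,\\0&\text{otherwise,}\end{cases}
\]
where $\chi_k(\alpha):=(-1)^{\alpha_k}$. This system is commutative. All joint signs occur in it, and by \eqref{eq-mut} the same is true after any mutations. By Proposition~\ref{prop-flat}, it is enough to show that the system is flat.

Suppose that $\hbar=\pi/(8k-2)$. Then $\theta=1$, so each $\Theta_j$ permutes the basis. Hence each reflection in \eqref{eq-hurwitz} sends basis vectors to basis vectors or to zero. The joint eigenspaces of $\varepsilon'$ in $V$ are lines, so these reflections are the standard ones for the new seed. Thus the system is flat.

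Suppose instead that $(m-2)(n-m-2)\leq3$. Then the cluster algebra is of finite type \cite{Sc}, and we start from a seed whose quiver is Dynkin. For adjacent $j$ and $k$, the reflections $T_j$ and $T_k$ join the three nonzero patterns on $\{j,k\}$ in a path. Both $\Theta_j\Theta_k\Theta_j$ and $\Theta_k\Theta_j\Theta_k$ act as $\theta^2$ times the reversal of this path, and both are trivial on the zero pattern. So the $\Theta_k$ give a representation of the Artin braid group.

Grant and Marsh \cite{GM} proved the following. Start from the Artin generators of a Dynkin quiver, and at each mutation conjugate the generators at the neighbours on one side of the mutated vertex by the generator at that vertex. Then the resulting elements satisfy a presentation attached to the mutated quiver. In particular, the elements at non-adjacent vertices commute. Up to reversing all arrows and an overall conjugation, their rule is the rule that \eqref{eq-hurwitz} gives for the $\Theta_k$. So the system is flat.
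\end{proof}

\section{Applications}\label{sec-app}

\subsection{Quantum matrices}

Give $\mathcal O_q(M_n)$ the involution that fixes its generators. Dehomogenisation at $[1,\dots,n]$ matches the quantum minors, together with $1$, with the quantum Pl\"ucker coordinates of $\mathcal O_q(G_{n,2n})$; see \cite{KLR,LLN}. We call a $*$-representation of $\mathcal O_q(M_n)$ \emph{integrable} if all quantum minors are essentially self-adjoint and the quasi-commuting pairs satisfy (I2).

\begin{corollary}
Assume that $n\geq5$ and that $q$ is not a root of unity. Consider an irreducible integrable representation of $\mathcal O_q(M_n)$ in which the solid quantum minors at the top right and bottom left corners have injective closures. Then, after some rows and columns have been multiplied by $-1$, every quantum minor is positive.
\end{corollary}

\begin{proof}
Let $z$ and $w$ be self-adjoint generators of a quantum torus $\mathcal T$ with $wz=qzw$. Dehomogenisation gives a $*$-homomorphism $\mathcal O_q(G_{n,2n})\to\mathcal O_q(M_n)\otimes\mathcal T$ that sends $[I]$ to $\Delta_I\otimes q^{r/2}z^rw$. Here $\Delta_I$ is the corresponding minor and $r$ is its size.

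Tensor the given representation with the Gaussian space of a Weyl system for $\mathcal T$ with $\varepsilon=1$. The result is a generic integrable representation of $\mathcal O_q(G_{n,2n})$, in which the sign of $X_I$ is the sign of the closure of $\Delta_I$. By Theorem~\ref{thm-main}, these signs commute with the closures of all minors. So they are scalars, and they form an element of $\Sigma$ that equals $1$ at $[1,\dots,n]$. Such an element is a product of row signs and column signs.
\end{proof}

\subsection{Simply laced groups}

Let $G$ be a simply connected simple group. Berenstein and Zelevinsky \cite{BZ} attached a quantum cluster algebra $\cA_G$ to its open double Bruhat cell. For a generic parameter, Qin and Yakimov \cite{QY} showed that all generalised quantum minors for the fundamental weights are cluster variables, and that the corresponding upper cluster algebra is $\mathcal O_q(G)$.

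\begin{corollary}
Assume that $G$ is simply laced of rank at least four, and that $2\pi/\hbar\notin\Z$. Then, in any irreducible nondegenerate integrable representation of $\cA_G$, all cluster variables are positive after twisting by a sign automorphism.
\end{corollary}

\begin{proof}
As $G$ is simply laced, \eqref{eq-compat} holds, up to changing the sign of the exchange matrix. Let $\Delta$ be the Dynkin diagram and $h$ the Coxeter number. In the braid monoid, the square of the longest element is the $h$-th power of a Coxeter element. So, by the work of Shen and Weng on double Bott--Samelson cells \cite{SW}, the mutable part of the quiver is mutation equivalent to the square product $\Delta\,\square\,A_{h-1}$. This quiver is connected and has single arrows. As $\Delta$ contains $A_3$ and $h\geq5$, it contains a $3\times4$ grid. Theorem~\ref{thm-cluster} now applies.
\end{proof}

\end{document}
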